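\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\st}{{\mathcal S}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Lop}{{\mathcal L}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\oi}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\eop}{\mbox{}\hfill$\Box$}

\begin{document}

\title{\sc Watermark Options: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\noindent
We give a short and self-contained proof of the theorem of Rodosthenous and
Zervos that determines the price and the optimal exercise time of a perpetual
American watermark option. We obtain the existence, uniqueness and asymptotic
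growth of the free-boundary function from the monotonicity of its ODE in
logarithmic variables, by one argument for both of the problem's parameter
regimes. A convexity observation then shows that the formula for the price in
the waiting region dominates the payoff on the whole state space. As a result,
the verification requires only a positive local martingale and a scaling
inequality.
\\\\
{\em MSC2020 subject classification\/}: 60G40, 60G44, 91G20.
\\\\
{\em JEL subject classification\/}: G13, C61.
\\\\
{\em Key words and phrases\/}: optimal stopping, running maximum, watermark
option, martingale majorant, separatrix.
\end{abstract}

\section{Introduction}

A watermark option compensates its holder for a fall of an asset's price from
the highest level that it has reached. Such contracts were introduced by
Rodosthenous and Zervos~\cite{RZ17}, who priced their perpetual American
versions. In general, their payoffs are not homogeneous in the price and its
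maximum, so the pricing problem is two-dimensional and the exercise boundary
has to be selected from a continuum of solutions to a non-linear ODE. The
purpose of this paper is to simplify the proof that solves this problem.

The asset price and its running maximum are modelled by
\begin{equation}
dX_t = \mu X_t \, dt + \sigma X_t \, dW_t , \quad X_0 = x ,
\qquad \text{and} \qquad
S_t = s \vee \max_{0 \leq u \leq t} X_u , \label{XS}
\end{equation}
where $0 < x \leq s$ and $W$ is a standard Brownian motion. The option's value
is
\begin{equation}
v(x,s) = \sup_{\tau \in \T} \e \bigl[ e^{-r\tau} R(X_\tau, S_\tau)
\ind{\tau < \infty} \bigr] ,
\quad \text{where} \quad
R(x,s) = \left( \frac{s^p}{x} - K \right)^+ \label{v}
\end{equation}
and $\T$ is the family of all stopping times. The payoffs $(S^b / X^a - K)^+$
with $a, b > 0$ are covered as well, by taking $p = b/a$, since $X^a$ is again
a geometric Brownian motion.

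The main result of~\cite{RZ17} is its Theorem~4 (we use the numbering of the
arXiv version). It identifies $v$ with an explicit solution to a variational
inequality and shows that it is optimal to exercise as soon as
$X_t \leq H(S_t)$. The function $H$ is a uniquely determined solution to a
first-order ODE, and it grows like $s^p$ if $p<1$ and like $s$ if $p>1$. Most
of the original proof, which is the only one that we know of, is devoted to two
lemmas. The first constructs $H$ through a separate phase-plane analysis of
each regime. The second shows that the candidate value function dominates the
payoff, using maximum principles, a probabilistic representation and an
argument by contradiction.

Related problems include the Russian option of Shepp and Shiryaev~\cite{SS93},
the lookback options of Pedersen~\cite{P00} and Dai~\cite{D01}, and the
$\pi$-options of Guo and Zervos~\cite{GZ10}. General approaches to stopping a
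diffusion and its maximum are due to Peskir~\cite{P98}, whose maximality
principle selects the free boundary as a maximal solution to its ODE, to
Alvarez and Matom\"aki~\cite{AM14}, and to Egami and Oryu~\cite{EO16}. More
recently, Rodosthenous and Zervos~\cite{RZ25} have shown that the maximality
principle can fail for a payoff that is close to the one in~(\ref{v}).

We take the candidate solution, its ODE and its asymptotic constants
from~\cite{RZ17}, but our proof uses none of that paper's results. The general
ideas on which it rests are also known. Defining the boundary as a maximal
solution follows~\cite{P98}, and our comparison arguments are of the fence and
antifunnel type presented by Hubbard and West~\cite{HW91}. Bounding a
discounted payoff by a martingale that meets it at the optimal time is the
method of Beibel and Lerche~\cite{BL97}; see also Christensen and
Irle~\cite{CI11} and the pathwise inequalities of Cox, Hobson and
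Ob{\l}\'oj~\cite{CHO08}. Our local martingale is of the kind introduced by
Kennedy~\cite{K76} and Az\'ema and Yor~\cite{AY79}, and the comparison of
proportional price paths is familiar from the American put. Our contribution
is to identify the monotonicity and the convexity that let these tools replace
the two long arguments described above.

In Section~\ref{solution}, we state two lemmas and prove the theorem under the
assumptions of~\cite{RZ17}. It\^o's formula is applied only to a smooth
function, and no moment estimate for $S$ is needed. The uniqueness of the free
boundary, which~\cite{RZ17} could deduce only from that of the value function,
follows directly from the ODE. In Section~\ref{ramifications}, we comment on
the other solutions to the ODE and on the case $p=1$. The two lemmas are proved
in the Appendix.

\section{The solution to the optimal stopping problem}
\label{solution}

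Throughout, $W$ is a Brownian motion with respect to a filtration that
satisfies the usual conditions, and stopping times refer to this filtration.
We write
\[
\Lop f = \tfrac{1}{2} \sigma^2 x^2 f_{xx} + \mu x f_x - r f
\]
and we let $m < 0 < n$ be the roots of
$\frac{1}{2} \sigma^2 k(k-1) + \mu k - r = 0$, so that
\begin{equation}
\Lop x^k = \tfrac{1}{2} \sigma^2 (k-m)(k-n) x^k
\quad \text{for all } k \in \R . \label{Lxk}
\end{equation}

\begin{ass} \label{A} {\rm
The problem data satisfy $\mu \in \R$, $\sigma \neq 0$, $r, K, p > 0$,
$p \neq 1$,
\[
\alpha := -(m+1) > 0 \quad \text{and} \quad \beta := n+1 > p .
\]
} \end{ass}

The variational inequality and the boundary condition associated with
(\ref{v}) are
\begin{equation}
\max \bigl\{ \Lop w(x,s) , \ R(x,s) - w(x,s) \bigr\} = 0
\quad \text{and} \quad w_s(s,s) = 0 . \label{HJB}
\end{equation}
A function $H$ with $0 < H(s) < s$ splits the state space into the candidate
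stopping and waiting regions
\[
\st = \bigl\{ (x,s) \mid 0 < x \leq H(s) \bigr\}
\quad \text{and} \quad
\W = \bigl\{ (x,s) \mid H(s) < x \leq s \bigr\} .
\]
It also determines the function
\begin{equation}
\varphi(x,s) = A(s) x^n + B(s) x^m , \label{phi}
\end{equation}
where
\begin{equation}
A(s) = \frac{\alpha s^p + mK H(s)}{(n-m) H^{n+1}(s)}
\quad \text{and} \quad
B(s) = \frac{\beta s^p - nK H(s)}{(n-m) H^{m+1}(s)} . \label{AB}
\end{equation}
We will use $\varphi$ for all $x, s > 0$, and not just in $\W$. It satisfies
$\Lop \varphi = 0$, and its coefficients are the ones that give the smooth fit
identities
\begin{equation}
\varphi \bigl( H(s), s \bigr) = \frac{s^p}{H(s)} - K
\quad \text{and} \quad
\varphi_x \bigl( H(s), s \bigr) = - \frac{s^p}{H^2(s)} . \label{fit}
\end{equation}

Suppose that $H$ is differentiable and set
$J = (\alpha\beta + nmK H / s^p) \, s \dot{H} / H$. Then (\ref{AB}) gives
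\[
(n-m) H^{n+1} \dot{A} = s^{p-1} (p\alpha - J)
\quad \text{and} \quad
(n-m) H^{m+1} \dot{B} = s^{p-1} (p\beta + J) .
\]
Hence, $\varphi_s(s,s) = \dot{A} s^n + \dot{B} s^m$ vanishes if and only if
$p\alpha - J + (H/s)^{n-m} (p\beta + J) = 0$. In the domain
\[
\D = \bigl\{ (x,s) \mid s > 0 \text{ and } 0 < x < [\Gamma_1 s^p] \wedge s
\bigr\} , \quad \text{where } \Gamma_1 = - \frac{\alpha\beta}{nmK} > 0 ,
\]
this condition is equivalent to the ODE
\begin{equation}
\frac{s \dot{H}(s)}{H(s)} = F \left( \frac{H(s)}{s^p} , \frac{H(s)}{s} \right) ,
\quad \text{where} \quad
F(y,z) = \frac{p}{\alpha\beta + nmKy} \cdot
\frac{\alpha + \beta z^{n-m}}{1 - z^{n-m}} . \label{ODE}
\end{equation}

This is the free-boundary equation of~\cite{RZ17}, and we need only two facts
about it. First, since $nm<0$, the function $F$ is strictly positive, locally
Lipschitz and {\em strictly increasing in each variable\/} on
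$[0, \Gamma_1\mathclose{[} \times [0,1\mathclose{[}$. Second, substitution
shows that
\begin{equation}
F(c_1, 0) = p \quad \text{and} \quad F(0, c_2) = 1 , \label{Fc}
\end{equation}
where
\[
c_1 = \frac{m+1}{mK} \in \oi{0, \Gamma_1 \wedge K^{-1}}
\quad \text{and} \quad
c_2 = \left( \frac{\alpha (\beta - p)}{\beta (\alpha + p)} \right)^{1/(n-m)}
\in \oi{0,1} .
\]
To treat the two regimes together, we define
\[
U(s) = [c_1 s^p] \wedge [c_2 s]
\quad \text{and} \quad
(c,q) = \begin{cases} (c_1, p) , & \text{if } p < 1 , \\
(c_2, 1) , & \text{if } p > 1 . \end{cases}
\]
The graph of $U$ lies in $\D$, and $U(s) \leq c s^q$, with equality for all
sufficiently large~$s$. The proofs of the next two lemmas are in the Appendix.

\begin{lem} \label{H-lem}
Under Assumption~\ref{A}, there is exactly one solution $H$ to (\ref{ODE}) on
$\oi{0,\infty}$ that has its graph in $\D$ and satisfies
\begin{equation}
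\lim_{s \rightarrow \infty} \frac{H(s)}{s^q} = c . \label{H-lim}
\end{equation}
This solution is strictly increasing and $0 < H(s) < U(s)$ for all $s>0$. In
particular, $H(s) < c s^q$ for all $s>0$ and $\lim_{s \downarrow 0} H(s) = 0$.
\end{lem}

From now on, $H$ is this solution, and the candidate value function is
\begin{equation}
w(x,s) = \begin{cases} s^p x^{-1} - K , & \text{if } (x,s) \in \st , \\
\varphi(x,s) , & \text{if } (x,s) \in \W . \end{cases} \label{w}
\end{equation}

\begin{lem} \label{phi-lem}
Under Assumption~\ref{A}, the functions defined by (\ref{phi}), (\ref{AB}) and
(\ref{w}) have the following properties.
\smallskip

\noindent {\rm (I)}
$A$ and $B$ are strictly positive, and $\varphi(x,s) \geq R(x,s)$ for all
$x, s > 0$, with equality if and only if $x = H(s)$.
\smallskip

\noindent {\rm (II)}
For each $s>0$, there is a constant $C = C(s)$ such that
\[
\varphi(x,u) \leq C u^\gamma \quad \text{for all } u \geq s \text{ and }
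x \in [H(u), u] ,
\]
where $\gamma = n(1-p)$ if $p<1$ and $\gamma = p-1$ if $p>1$. In both cases,
$0 < \gamma < n$.
\smallskip

\noindent {\rm (III)}
$w$ is strictly positive, $C^1$ in $x$, and $C^2$ off the curve $x = H(s)$. It
satisfies the variational inequality in (\ref{HJB}) off this curve, as well as
the boundary condition, and $\{ w = R \} = \st$.
\end{lem}

Only parts (I) and (II) are needed to show that $w$ is the value function.

\begin{thm} \label{main}
Under Assumption~\ref{A}, the value function $v$ of the problem
(\ref{XS})--(\ref{v}) is equal to the solution $w$ to (\ref{HJB}) given by
(\ref{w}), and
\[
\tau_\st = \inf \bigl\{ t \geq 0 \mid X_t \leq H(S_t) \bigr\}
\]
is an optimal stopping time. Moreover, for each $\delta > 0$, there is exactly
one $s_* > 0$ such that the solution to (\ref{ODE}) taking the value $\delta$
at $s_*$ remains in $\D$ for all $s>0$ and satisfies (\ref{H-lim}).
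\end{thm}
{\bf Proof.}
The last claim follows from Lemma~\ref{H-lem} because $H$ is a bijection of
$\oi{0,\infty}$. (In the notation of~\cite{RZ17}, this claim is the identity
$s_\circ(\delta) = s^\circ(\delta)$.)

\underline{\em An upper bound\/.}
The function $\varphi$ is smooth, $\Lop \varphi = 0$, $\varphi_s(s,s) = 0$, and
the measure $dS_t$ is carried by $\{ X_t = S_t \}$. By It\^o's formula,
\[
M_t = e^{-rt} \varphi(X_t, S_t)
\]
is therefore a local martingale. Lemma~\ref{phi-lem}.(I) gives
$M_t \geq e^{-rt} R(X_t, S_t) \geq 0$. Thus $M$ is a positive supermartingale,
and optional stopping yields $v(x,s) \leq \varphi(x,s)$.

\underline{\em The case $H(s) \leq x \leq s$\/.}
For $k>s$, let $T_k$ be the first time that $X$ hits $k$. Up to time
$\tau_\st \wedge T_k$, we have $H(s) \leq X_t \leq S_t \leq k$, so $M_t$ is at
most a constant multiple of $e^{-rt}$. Consequently, $M$ stopped at
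$\tau_\st \wedge T_k$ is a bounded martingale, and its limit is $0$ on
$\{ \tau_\st \wedge T_k = \infty \}$. On $\{ \tau_\st < \infty \}$, path
continuity gives $X_{\tau_\st} = H(S_{\tau_\st})$, so $M_{\tau_\st}$ is equal
to the discounted payoff. It follows that
\[
\varphi(x,s) \leq \e \bigl[ e^{-r\tau_\st} R(X_{\tau_\st}, S_{\tau_\st})
\ind{\tau_\st < \infty} \bigr]
+ \varphi(k,k) \, \e \bigl[ e^{-rT_k} \ind{T_k < \infty} \bigr] .
\]
The last expectation is at most $(x/k)^n$ because $e^{-rt} X_t^n$ is a positive
martingale. By Lemma~\ref{phi-lem}.(II), the second term is at most
$C x^n k^{\gamma - n}$, which tends to $0$ as $k \rightarrow \infty$. Together
with the upper bound, this shows that $v(x,s) = \varphi(x,s) = w(x,s)$ and that
$\tau_\st$ is optimal.

\underline{\em The case $x < H(s)$\/.}
Let $\lambda = H(s)/x > 1$ and let $(X', S')$ be the solution to (\ref{XS})
that starts from $(H(s), s)$. Then $X' = \lambda X$ and $S' \geq S$, so
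\[
R(X_t, S_t) \leq \left( \lambda \frac{(S'_t)^p}{X'_t} - K \right)^+
\leq \lambda R(X'_t, S'_t) + (\lambda - 1) K .
\]
The previous case gives $v(H(s), s) = s^p / H(s) - K$. Therefore,
\[
v(x,s) \leq \lambda v \bigl( H(s), s \bigr) + (\lambda - 1) K
= \frac{s^p}{x} - K = w(x,s) ,
\]
and this bound is attained by $\tau_\st = 0$.
\eop

\section{Ramifications and connections with the maximality principle and
lookback options}
\label{ramifications}

The monotonicity of $F$ has two further consequences, neither of which is
needed for Theorem~\ref{main}.

\begin{rem} \label{rem:sep} {\rm
The function $H$ is a separatrix, as stated without proof
in~\cite[Remark~2]{RZ17}. To see this, let $G$ be a solution to (\ref{ODE})
that remains in $\D$ on a half-line $[u, \infty\mathclose{[}$ and is such that
$G(u) \neq H(u)$. By (\ref{expand}) in the Appendix, $|\ln (G/H)|$ is
non-decreasing.

If $G(u) > H(u)$, then $G \geq \lambda H$ on the half-line for all
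$\lambda > 1$ sufficiently close to~$1$. The monotonicity of $F$, (\ref{Fc})
and (\ref{H-lim}) then give $\liminf_{s \rightarrow \infty} s \dot{G} / G > q$.
Hence $G(s)/s^q \rightarrow \infty$, which is impossible in $\D$. Every
solution above $H$ therefore leaves $\D$ at a finite value of $s$, in agreement
with the maximality principle.

If $G(u) < H(u)$, the same argument with $\lambda < 1$ gives
$G(s)/s^q \rightarrow 0$. Both arguments of $F$ in (\ref{ODE}) then tend to
$0$, so $s \dot{G} / G \rightarrow F(0,0) = p/(n+1)$. Thus the solutions below
$H$ have the slower growth $G(s) = s^{p/(n+1) + o(1)}$.
} \eop \end{rem}

\begin{rem} \label{rem:p=1} {\rm
Suppose that $p=1$ and that the rest of Assumption~\ref{A} holds. The function
$y \mapsto F(y,y)$ increases from $1/(n+1)$ at $y=0$ to a value greater than
$1$ at $y = c_1 \wedge c_2$. If $c$ is the point at which it equals $1$, then
$H(s) = cs$ solves (\ref{ODE}) and $H<U$. The proof of Lemma~\ref{phi-lem}
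applies with $q=1$ and $\gamma = 0$, and so does the proof that $v=w$ and that
$\tau_\st$ is optimal. Up to a change of measure
(see~\cite[Remark~4]{RZ17}), this is the floating strike lookback problem
of~\cite{D01, P00}.
} \eop \end{rem}

\section*{Appendix: Proof of the lemmas in Section~\ref{solution}}

{\bf Proof of Lemma~\ref{H-lem}.}
\underline{\em Uniqueness\/.}
If $G$ and $H$ are solutions to (\ref{ODE}) in $\D$, then the monotonicity of
$F$ implies that
\begin{equation}
\frac{s}{2} \frac{d}{ds} \left( \ln \frac{G}{H} \right)^2
= \left[ F \left( \frac{G}{s^p} , \frac{G}{s} \right)
- F \left( \frac{H}{s^p} , \frac{H}{s} \right) \right] \ln \frac{G}{H}
\geq 0 . \label{expand}
\end{equation}
If both satisfy (\ref{H-lim}), then the non-decreasing function
$(\ln (G/H))^2$ tends to $0$ at infinity, so $G = H$.

\underline{\em Existence\/.}
We remove the singularities of (\ref{ODE}) by considering the equation
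\begin{equation}
\frac{s \dot{G}(s)}{G(s)} = \bar{F} \left( \frac{G(s)}{s^p} , \frac{G(s)}{s}
\right) , \quad \text{where} \quad
\bar{F}(y,z) = F(y \wedge c_1 , z \wedge c_2) , \label{ODE-bar}
\end{equation}
which agrees with (\ref{ODE}) wherever $G \leq U$. In the variables $t = \ln s$
and $g = \ln G$, it reads $dg/dt = \bar{F}(e^{g-pt}, e^{g-t})$, and the
right-hand side is bounded and globally Lipschitz. Therefore, each point of
$\oi{0,\infty}^2$ lies on a unique solution
$G: \oi{0,\infty} \rightarrow \oi{0,\infty}$. Distinct solutions never meet,
and solutions depend continuously on $G(1)$. We make two observations about
them.
\smallskip

\noindent ({\em a\/})
{\em If $G(u) \geq U(u)$, then $G(s) > U(s)$ for all $s>u$.}
Indeed, wherever $G(s)/s^p \geq c_1$, we have $s \dot{G} / G > F(c_1, 0) = p$,
so $G(s)/s^p$ has a strictly positive derivative. Similarly, wherever
$G(s)/s \geq c_2$, we have $s \dot{G} / G > F(0, c_2) = 1$, so $G(s)/s$ has a
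strictly positive derivative. Once either ratio has reached its threshold, it
exceeds it from then on.
\smallskip

\noindent ({\em b\/})
{\em If $\theta \in \oi{0,c}$ and $u$ is sufficiently large, then the solution
with $G(u) = \theta u^q$ satisfies $G<U$ on $\oi{0,\infty}$.}
Indeed, as $s \rightarrow \infty$,
$\bar{F}(\theta s^{q-p}, \theta s^{q-1})$ tends to $F(\theta, 0)$ if $p<1$ and
to $F(0, \theta)$ if $p>1$. By (\ref{Fc}), the limit is strictly less than $q$.
For $u$ sufficiently large, we thus have
\[
\bar{F} \bigl( \theta s^{q-p}, \theta s^{q-1} \bigr) < q
\quad \text{and} \quad \theta s^q < U(s) \quad \text{for all } s \geq u .
\]
The first inequality says that $G(s)/s^q$ has a strictly negative derivative at
every $s \geq u$ at which it equals $\theta$. Hence
$G(s) \leq \theta s^q < U(s)$ for all $s \geq u$. By ({\em a\/}), $G<U$ on
$\oi{0,u}$ as well.
\smallskip

Let ${\mathcal G}$ be the set of all solutions to (\ref{ODE-bar}) such that
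$G<U$ on $\oi{0,\infty}$, which is non-empty by ({\em b\/}). Let $H$ be the
solution to (\ref{ODE-bar}) with
\[
H(1) = \sup_{G \in {\mathcal G}} G(1) \leq U(1) .
\]
Continuous dependence gives $H \leq U$, and then ({\em a\/}) gives $H<U$. Thus
$H$ has its graph in $\D$ and solves (\ref{ODE}), and it is strictly increasing
because $F>0$. Since $H$ dominates every element of ${\mathcal G}$, ({\em b\/})
implies that, for each $\theta \in \oi{0,c}$,
\[
\theta u^q \leq H(u) < U(u) \leq c u^q \quad
\text{for all sufficiently large } u .
\]
This proves (\ref{H-lim}).
\eop
\bigskip

\noindent
{\bf Proof of Lemma~\ref{phi-lem}.}
\underline{\em Proof of (I)\/.}
The inequality $H(s) < c_1 s^p$ is equivalent to $A(s) > 0$. It also implies
that $K H(s) < s^p$, and hence that $B(s) > 0$. For fixed $s$, the function
\[
x \left[ \varphi(x,s) - \left( \frac{s^p}{x} - K \right) \right]
= A(s) x^{n+1} + B(s) x^{m+1} + Kx - s^p
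\]
is therefore strictly convex in $\ln x$. By (\ref{fit}), it vanishes together
with its derivative at $x = H(s)$, so it is strictly positive at every other
$x>0$. Since $\varphi > 0$, the claim follows.

\underline{\em Proof of (II)\/.}
For $x \in [H(u), u]$, both $(x/H(u))^m$ and $(x/H(u))^n$ are at most
$(u/H(u))^n$. Using the positivity of $A$, $B$ and (\ref{fit}), we obtain
\[
\varphi(x,u) \leq \left( \frac{u}{H(u)} \right)^n \varphi \bigl( H(u), u \bigr)
\leq \frac{u^{n+p}}{H^{n+1}(u)}
= \left( \frac{u^q}{H(u)} \right)^{n+1} u^\gamma ,
\]
because $\gamma = n + p - q(n+1)$. The ratio $u^q / H(u)$ is bounded on
$[s, \infty\mathclose{[}$ by continuity and (\ref{H-lim}). The inequalities
$0 < \gamma < n$ follow from $0 < p < n+1$ and $p \neq 1$.

\underline{\em Proof of (III)\/.}
The right-hand side of (\ref{ODE}) is smooth in $\D$, so $H$ and $\varphi$ are
smooth. The regularity of $w$ follows from this and (\ref{fit}), and the
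boundary condition is equivalent to (\ref{ODE}). In $\W$, we have $\Lop w = 0$
and, by (I), $w > R \geq 0$. In $\st$, we have
$x < c_1 s^p < (\Gamma_1 \wedge K^{-1}) s^p$. Hence $w = R > 0$ there, and
(\ref{Lxk}) gives
\[
\Lop w(x,s) = - \frac{\sigma^2 s^p}{2x}
\left( \alpha\beta + nmK \frac{x}{s^p} \right) < 0
\quad \text{for } x < H(s) ,
\]
which completes the proof.
\eop

\end{document}
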